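\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\1}{{\bf 1}}
\newcommand{\Hom}{{\rm Hom}\,}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\wt}[1]{|#1|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\begin{document}

\begin{large}
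\begin{center}
\textbf{Conformal blocks over tori and $C_2$-finiteness\\ of vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\end{large}

\vskip 3ex
\noindent
\begin{small}
\textbf{Abstract:}
We prove a converse of the finiteness theorem for conformal blocks. Let $V$ be a simple self-dual vertex operator algebra of CFT type whose Zhu algebra is finite dimensional and whose irreducible modules are $B_1$-finite. Then $V$ is $C_2$-finite if and only if its traces have Cardy growth and its conformal block over one torus is finite dimensional. This is also equivalent to a growth condition which does not mention conformal blocks. We assume neither strong finite generation nor unitarity. In particular, Zhu's conjecture that rationality implies $C_2$-finiteness holds for every holomorphic vertex operator algebra which is a subquotient of a strongly finitely generated one of CFT type.
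\end{small}

\section*{Introduction}
Abe and Nagatomo proved in \cite{AN2} that the conformal blocks of a vertex operator algebra (VOA) $V$ over a compact Riemann surface are finite dimensional when $V$ is $C_2$-finite and the inserted modules are $B_1$-finite. Over the projective line the condition on the modules is enough \cite{AN1}. The condition on $V$ enters in positive genus through the Weierstrass gaps. In this paper we go in the opposite direction, and deduce $C_2$-finiteness from the behavior of $V$ over tori.

The other problem raised in \cite{AN2}, factorization, has since been solved for $C_2$-finite VOA's (\cite{DGT}, \cite{GZ}). The question that remains is when this hypothesis holds. Zhu \cite{Z} conjectured that it follows from rationality, and two cases were settled recently. Dong, Ren, Xu and Zhu \cite{DRXZ} proved the conjecture for unitary VOA's. In \cite{ZC} it is shown that a simple \textit{strongly finitely generated} VOA of CFT type is $C_2$-finite if its Zhu algebra $A(V)$ is finite dimensional, and it is asked whether rationality implies strong finite generation. Rational VOA's with $C_1$-cofinite modules are also studied in \cite{RC}.

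Strong finite generation is hard to verify, because it is not inherited by subalgebras. We replace it by a condition which is inherited. We call $V$ \textit{tame} if $\dim V(n)=O(\exp n^\theta)$ for some $\theta<1$ and its modes obey polynomial bounds with respect to some norms. Our main result, Theorem \ref{main}, says that a simple self-dual VOA of CFT type is $C_2$-finite \textit{if and only if} it is tame, $A(V)$ is finite dimensional, and its irreducible modules are $B_1$-finite. In this statement tameness can be exchanged for Cardy growth of traces together with the finiteness of the conformal block over a single torus. What we prove is strong finite generation; the last step to $C_2$-finiteness is the theorem of \cite{ZC}.

This is not a proof of Zhu's conjecture in full. Tameness and the $B_1$-finiteness of modules are necessary for $C_2$-finiteness, but we do not know whether rationality implies them. The first is automatic for subquotients of strongly finitely generated VOA's of CFT type, and the second is automatic for holomorphic VOA's.

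The proof has two parts. In the first we consider the two-point function on the torus of a strong generator of weight $N$. It has modular weight $2N$, and it vanishes to order $N-O(1)$ where the torus degenerates to two spheres meeting in two points. A nonzero function of weight $2N$ vanishes there to order at most $2N/3+O(1)$, so $N$ is bounded. This argument needs modular invariance, for which Zhu's differential equations are not available. In the second part we obtain modular invariance by analysis. The relations of $A(V)$ give an infinite system of differential equations, and tameness together with the Phragm\'en--Lindel\"of principle shows that a modular transform of the trace function is determined by finitely many asymptotic coefficients.

Several ideas come from earlier work. The reduction of correlation functions by $B_1$-finiteness is that of \cite{Na} and \cite{AN1}. Orders of vanishing of \textit{one-point} functions were compared with their weights in \cite{DM} and \cite{Ho}. Our bounds on modes are a version without unitarity of the energy bounds of \cite{CKLW}. Traces at high temperature are tested against the relations of $A(V)$ in \cite{DRXZ}, where Cardy growth is obtained in the unitary case by a different argument.

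Section 1 fixes notation. In section 2 we introduce tameness and prove a vanishing property of strong generators of large weight. Section 3 treats conformal blocks and two-point functions over tori. The main theorem is proved in section 4. Section 5 gives examples, and shows that a holomorphic $C_2$-finite VOA of central charge $c>0$ is strongly generated in weights at most $c/2$.

\section{Vertex operator algebras and their modules}
Throughout the paper $V=\bigoplus_{n\geq0}V(n)$ is a simple VOA of central charge $c$. We assume that it is of CFT type, i.e., $V(0)=\C\1$, and self-dual, i.e., it has a nondegenerate invariant bilinear form $(\cdot,\cdot)$. We write $Y(a,x)=\sum a(n)x^{-n-1}$ and denote the weight of $a$ by $\wt a$. The \textit{degree} of the mode $a(n)$ is $\wt a-n-1$. The space $V$ is spanned by the vectors $L_{-1}^ka$ with $a$ quasi-primary, and for quasi-primary $a$
\begin{equation}\label{adj}
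(a(n)u,v)=(-1)^{\wt a}(u,a(2\wt a-2-n)v).
\end{equation}
On any weak module we have the associativity formula
\begin{equation}\label{asso}
(a(i)b)(m)=\sum_{s\geq0}(-1)^s\binom is\bigl(a(i-s)b(m+s)-(-1)^ib(i+m-s)a(s)\bigr).
\end{equation}

Zhu's second VOA structure on $V$ is $Y[a,z]=Y(e^{zL_0}a,e^z-1)=\sum a[n]z^{-n-1}$. Its weight spaces $V[n]$ are the eigenspaces of
\[
L[0]=L_0+\sum_{i\geq1}\frac{(-1)^{i-1}}{i(i+1)}L_i .
\]
For a function $g(x)$ meromorphic at $x=1$ we define an operator on $V$ by
\[
a\{g\}=\Res_{z=0}g(e^z)Y[a,z]=\Res_{x=1}g(x)x^{\wt a-1}Y(a,x-1).
\]
Set $r(x)=x/(x-1)$ and $r_\circ(x)=x/(x-1)^2$. Zhu's products are $a*b=a\{r\}b$ and $a\circ b=a\{r_\circ\}b$.

\begin{definition}
For $k,l\in\N$ let $O_{k,l}(V)$ be the span of the vectors $a\{g\}b$, where $a,b\in V$ and $g$ is a rational function whose only pole is $1$ and which vanishes to order $>k$ at $0$ and to order $>l$ at $\infty$.
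\end{definition}

The space $O(V)=O_{0,0}(V)$ is spanned by the $a\circ b$, and $A(V)=V/O(V)$ is an associative algebra under $*$ (\cite{Z}). Let $o(a)$ be the mode of $a$ of degree $0$. By (\ref{asso}), on any weak module
\begin{equation}\label{zero}
o(a*b)\equiv o(a)o(b),\qquad o(a\circ b)\equiv0
\end{equation}
modulo products whose left factor is a mode of $a$ or $b$ of positive degree and whose right factor has negative degree (see \cite[Lemma 4.1]{DRXZ}).

An $\N$-graded weak module is called \textit{admissible}, and by an irreducible module we mean an irreducible admissible one. We call a weak module \textit{bounded} if $L_0$ acts locally finitely on it and the real parts of its eigenvalues are bounded below.

\begin{lemma}\label{bounded}
Let $U$ be a VOA with $\dim A(U)<\infty$, and let $\Lambda$ be the set of eigenvalues of its Virasoro element in $A(U)$.

\noindent{\rm(1)} If $G=\bigoplus_{n\geq0}G_n$ is admissible, then $G_n$ is annihilated by a polynomial in $L_0$ with roots in $\Lambda+\{0,\ldots,n\}$.

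\noindent{\rm(2)} A bounded module has an exhaustive ascending series, possibly transfinite, with irreducible factors. In particular its weights lie in $\Lambda+\N$.
\end{lemma}
\begin{proof}
Let $p$ be the minimal polynomial of the Virasoro element in $A(U)$. By (\ref{zero}), $p(L_0)G_n$ lies in the sum of the images of the $G_{n-m}$ under modes of degree $m\geq1$. Now (1) follows by induction.

In a nonzero bounded module, the vectors killed by all modes of negative degree form a nonzero $A(U)$-module. Choose an irreducible $A(U)$-submodule $X$ of it whose weight has maximal real part. Every nonzero submodule of the $U$-module generated by $X$ contains such a vector, and so meets $X$ by maximality. Hence $X$ generates an irreducible module. Applying this to quotients gives (2).
\end{proof}

\section{Finiteness conditions of vertex operator algebras}
For a weak module $W$, let $C_2(W)$ be the span of the $a(-2)w$, and let $B_1(W)$ be the span of the $a(-1)w$ with $\wt a>0$. As in \cite{AN2}, $W$ is called \textit{$C_2$-finite} or \textit{$B_1$-finite} if the corresponding subspace has finite codimension. The module $V$ is always $B_1$-finite. We will use the following condition.
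\begin{itemize}
\item[(F)] The algebra $A(V)$ is finite dimensional, and every irreducible $V$-module is $B_1$-finite.
\end{itemize}
A $C_2$-finite VOA satisfies (F) (\cite{DLM}, \cite{ABD}).

Let $C_1(V)$ be the sum of $L_{-1}V$ and the span of the $a(-1)b$ with $\wt a,\wt b>0$. A graded complement of $C_1(V)$ strongly generates $V$, and $V$ is strongly finitely generated if and only if $\dim V/C_1(V)<\infty$ (\cite{Li1}). This holds when $V$ is $C_2$-finite. In the other direction we quote:

\begin{theorem}[{\cite[Theorem 1]{ZC}}]\label{zc}
A simple, strongly finitely generated VOA of CFT type is $C_2$-finite if its Zhu algebra is finite dimensional.
\end{theorem}

Let $P_n$ be the projection of $V$ onto $V_{\leq n}=\bigoplus_{m\leq n}V(m)$.

\begin{definition}
A VOA $V$ of CFT type is \textit{tame} if it satisfies the following two conditions.
\begin{itemize}
\item[(T1)] $\dim V(n)=O(\exp n^\theta)$ for some $\theta<1$.
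\item[(T2)] Each $V_{\leq n}$ carries a norm, and for every $a\in V$ there is a constant $k$ such that $\|P_na(i)P_n\|\leq(n+2)^k$ for all $n$ and $i$.
\end{itemize}
\end{definition}

The norms for different $n$ need not be related. By a \textit{subquotient} of a VOA we mean the quotient of a graded vertex subalgebra by a graded ideal, with the induced grading.

\begin{proposition}\label{sub}
Every subquotient of a strongly finitely generated VOA $U$ of CFT type is tame.
\end{proposition}
\begin{proof}
Both conditions pass to subquotients, by restricting the norms and taking quotient norms. So we consider $U$ itself. Let its strong generators have weights between $1$ and $w$. A \textit{monomial} is an expression $b_1(-n_1)\cdots b_s(-n_s)\1$ with generators $b_i$ and $n_i\geq1$. Its \textit{length} is $\sum\wt{b_i}$, which does not exceed its weight.

For generators $b,b'$ and $j\geq0$, the vector $b(j)b'$ is a combination of monomials of length less than $\wt b+\wt{b'}$. Hence $[b(i),b'(m)]$ is a sum of normally ordered products of fewer than $2w$ modes of generators, of total length less than $\wt b+\wt{b'}$. The coefficients are bounded by a fixed polynomial in the indices. It follows that ordered monomials span $U$, which gives (T1).

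Fix $L$ and put $R=(L+2)^K$, where $K$ is a large constant depending only on $U$. The \textit{size} of a combination $\sum c_\mu\mu$ of monomials is $\sum|c_\mu|R^{{\rm length}(\mu)}$. We claim the following. If $\mu$ has length $d-\wt b$, and $\mu$ and $b(i)\mu$ have weights at most $L-2w^2d$, then $b(i)\mu$ is a combination of monomials of length $\leq d$ whose size is at most $R^d$.

We use induction on $d$. The case $i<0$ is trivial. For $i\geq0$ we commute $b(i)$ to the right. Each resulting term is obtained from a monomial by applying first fewer than $2w$ modes of nonnegative index, and then modes of negative index. Its total length is at most $d-1$. The weights reached by the modes of nonnegative index exceed the weight of $\mu$ by at most $2w^2$. So the inductive hypothesis applies to them in turn, and the term can be written with size at most $R^{d-1}$. In the nonzero terms all indices are $O(L+1)$, so the absolute values of the coefficients add up to at most $(L+2)^K=R$. This proves the claim.

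Given $n$, take $L=(2w^2+1)(2n+w)$, and define the norm of a vector of $U_{\leq2n}$ as the least size of an expression for it. By the claim, modes of generators have norm at most $R^w$ between weights $\leq2n$. For fixed $a$ and large $n$, the operator $P_na(i)P_n$ is a combination of normally ordered products of boundedly many such modes, which pass only through weights $\leq 2n$. The sum of the absolute values of the coefficients is bounded by a polynomial in $n$. This gives (T2).
\end{proof}

We now turn to the vectors which detect strong generators.

\begin{definition}
A nonzero vector $u\in V(N)$ with $N\geq3$ is \textit{primitive} if it is orthogonal to $C_1(V)$.
\end{definition}

Thus $V$ is strongly finitely generated if and only if the weights of primitive vectors are bounded. By (\ref{adj}) a primitive vector $u\in V(N)$ is primary, and
\begin{equation}\label{prim}
a(n)u=0\quad\mbox{if $a$ is quasi-primary, $0<\wt a<N$ and $n\geq2\wt a-1$.}
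\end{equation}

We need Li's regular representation \cite{Li2}, with its three points placed at $0,1,\infty$. Let $\cD\subset V^*$ consist of the functionals $\psi$ such that, for each $a$, we have $\psi\circ a\{g\}=0$ for all rational $g$ whose only pole is $1$ and which vanish to sufficiently high order at $0$ and $\infty$. Li proved that $\cD$ is a weak $V\otimes V$-module. We write $a_0(n)$ and $a_\infty(n)$ for the modes of $a\otimes\1$ and $\1\otimes a$. The actions are determined as follows. Let $a$ be quasi-primary of weight $d$. Let $h$ be a rational function with poles only at $0,1,\infty$, with expansions $\sum h^0_nx^n$ at $0$ and $\sum h^\infty_nx^n$ at $\infty$. Put
\[
\rho(a,h)=\sum_n\bigl((-1)^dh_n^\infty\,a_\infty(2d-2-n)-h_n^0\,a_0(n)\bigr).
\]
Then
\begin{equation}\label{ward}
(\rho(a,h)\psi)(v)=\psi\bigl(\Res_{x=1}h(x)Y(a,x-1)v\bigr).
\end{equation}

\begin{proposition}\label{vanish}
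Suppose that $V$ satisfies {\rm(F)}. There is a constant $N_0$ such that every primitive vector of weight $N$ lies in $O_{k,l}(V)$ whenever $k+l\leq N-N_0$.
\end{proposition}
\begin{proof}
We have $A(V\otimes V)=A(V)\otimes A(V)$, and the irreducible $V\otimes V$-modules are the tensor products of irreducible $V$-modules (\cite{DMZ}, \cite{FHL}). By (F) they are finite in number and have finite dimensional weight spaces. Let $\lambda_-$ and $\lambda_+$ be the least and greatest real parts in the set $\Lambda$ of Lemma \ref{bounded} for $V\otimes V$.

For a bounded $V\otimes V$-module $M$, let $M_{\leq t}$ be the sum of the generalized $L_0$-eigenspaces with real part $\leq t$. For quasi-primary $a$ of weight $d>0$ and $n\geq1$, consider the operators
\begin{equation}\label{red}
\rho\bigl(a,x^{-n}(x-1)^{2d-1}\bigr),\qquad\rho\bigl(a,x^{n-1}(x-1)^{2d-1}\bigr).
\end{equation}
They are equal to $\pm a_0(-n)$ and $\pm a_\infty(-n)$ respectively, plus modes of smaller degree. Let $R_t(M)\subset M_{\leq t}$ be the sum, over all $a$ and $n$, of the images of $M_{\leq t-(d+n-1)}$ under these operators.

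By $B_1$-finiteness there is a $t_0$ with the following property. In an irreducible $M$, every homogeneous vector whose weight has real part $>t_0$ is a sum of vectors $a_0(-n)\psi$ and $a_\infty(-n)\psi$. By Lemma \ref{bounded}\,(2) the same holds in every bounded $M$. Therefore
\begin{equation}\label{span}
M_{\leq t}=M_{\leq t_0}+R_t(M)\qquad(t\geq t_0).
\end{equation}
The operator $D=\rho(\omega,x-1)$ is a sum of modes of degree $\leq1$. Put
\[
Q_N(M)=M_{\leq t_0+1}\big/\bigl(R_{t_0+1}(M)+(D-N)M_{\leq t_0}\bigr).
\]
If $M$ is irreducible these spaces are finite dimensional, so (\ref{span}) gives $Q_N(M)=0$ for large $N$. The functor $Q_N$ is right exact and commutes with ascending unions. Hence there is an $N_1$ such that $Q_N(M)=0$ for all bounded $M$ and all $N\geq N_1$.

Now let $\varphi\in V^*$ vanish on $O_{k,l}(V)$. Then $\varphi\in\cD$. By (\ref{ward}) it is killed by the modes $a_0(n)$ of degree $<-k$ and by the modes $a_\infty(n)$ of degree $<-l$. A product of modes applied to a vector is a combination of single modes of the same total degree applied to that vector (\cite[\S4.5]{LL}). So every product of modes of total degree $<-k-l$ kills $\varphi$. Filter the module $M$ generated by $\varphi$ by the total degree of such products. The associated graded module is admissible, with $\varphi$ in degree $k+l$. By Lemma \ref{bounded}\,(1), $M$ is bounded and $\varphi\in M_{\leq k+l+\lambda_+}$.

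Let $u$ be primitive of weight $N$, where $N\geq N_1$ and $N+\lambda_->t_0+1$. Consider the functional $\psi\mapsto\psi(u)$ on $M$. It kills $(D-N)M$ by (\ref{ward}). If $t<N+\lambda_-$, then only operators (\ref{red}) with $d<N$ contribute to $R_t(M)$, so the functional kills $R_t(M)$ by (\ref{prim}) and (\ref{ward}). Since $Q_N(M)=0$, it kills $M_{\leq t_0+1}$. By (\ref{span}) it then kills $M_{\leq t}$ for all $t<N+\lambda_-$. Thus $\varphi(u)=0$ if $k+l<N+\lambda_--\lambda_+$. As $\varphi$ was arbitrary, any sufficiently large $N_0$ has the required property.
\end{proof}

\section{Conformal blocks over tori}
For $\tau$ in the upper half plane $\HH$ let $q=e^{2\pi i\tau}$ and $\partial=(2\pi i)^{-1}d/d\tau$. We use the coordinates $x=e^z$ on the torus $\C^\times/q^{\Z}$, with marked point $x=1$. By an \textit{elliptic function} we mean a meromorphic function on this torus with no pole except at the marked point.

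\begin{definition}
The \textit{conformal block} $\V^\dagger(\tau)$ is the space of functionals on $V$ which vanish on $a\{g\}V$ for all $a\in V$ and all elliptic $g$. A \textit{flat section} is a function $f(v,\tau)$, linear in $v\in V$ and holomorphic on $\HH$, such that $f(\cdot,\tau)\in\V^\dagger(\tau)$ for all $\tau$ and
\begin{equation}\label{flat}
\Bigl(\partial+\frac c{24}\Bigr)f(v)=f(\omega\{p\}v),\qquad
p(x)=r(x)+\sum_{n\geq1}\bigl(r(q^nx)+r(q^{-n}x)-1\bigr).
\end{equation}
\end{definition}

By (\ref{flat}), a flat section which vanishes at one point $\tau$ has all its derivatives zero there, and so is zero. We recall two facts from \cite[\S4, \S5.1]{Z}; their proofs use no finiteness condition. First,
\[
Z(v,\tau)=\tr_Vo(v)q^{L_0-c/24}
\]
is a flat section if it converges on $\HH$ for all $v$. Second, $SL_2(\Z)$ acts on flat sections by
\[
(f|\gamma)(v,\tau)=(\gamma_{21}\tau+\gamma_{22})^{-k}f(v,\gamma\tau)\qquad(v\in V[k]).
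\]
When $Z$ converges we denote the span of the $Z|\gamma$ by $\cS$. The form of modular invariance that we need is the following.
\begin{itemize}
\item[(M)] $Z$ converges on $\HH$, the space $\cS$ is finite dimensional, and there is a $K$ such that $f(v,\tau)=O(e^{K\im\tau})$ in vertical strips for all $f\in\cS$ and $v\in V$.
\end{itemize}
Assume (M), and put the action of $\tau\mapsto\tau+1$ on $\cS$ in Jordan form. We find $\lambda_1,\ldots,\lambda_m\in\C$, distinct modulo $\Z$, such that every $f\in\cS$ is a finite sum
\begin{equation}\label{exp}
f(v,\tau)=\sum_{i,j}\tau^jq^{\lambda_i}f_{ij}(v),
\end{equation}
where the $f_{ij}(v)$ are convergent power series in $q$.

We next describe the functions in which two-point functions are expressed. Put $q_1=x^{-1}$ and $q_2=qx$. For $|q_1|,|q_2|<1$ the Weierstrass function is
\[
\wp=\frac1{12}+\sum_{n\geq1}\frac{n(q_1^n+q_2^n-2q^n)}{1-q^n}.
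\]
Let $\cR=\C[\wp,\wp',\wp'']\subset\C[[q_1,q_2]]$, where the generators have weights $2,3,4$. The equations $\wp''=6\wp^2-g_2/2$ and $\wp'^2=4\wp^3-g_2\wp-g_3$ show that $\cR$ contains all holomorphic modular forms for $SL_2(\Z)$, with their usual weights. The \textit{order} of a series in $q_1,q_2$ is the least total degree of its terms.

\begin{lemma}\label{order}
A nonzero element of $\cR$ of weight $w$ has order at most $w/3$.
\end{lemma}
\begin{proof}
The lowest term of $\wp^i\wp'^j\wp''^k$ is $12^{-i}(q_2-q_1)^j(q_1+q_2)^k$. For the monomials with $2i+3j+4k=w$ these terms are linearly independent, and their degrees satisfy $j+k\leq w/3$.
\end{proof}

The \textit{two-point function} of a flat section $f$ is the Laurent series $F_f(u,v)=f(Y[u,z]v)$. For elliptic $g$ we have
\[
\Res_zg(e^z)F_f(u,v)=f(u\{g\}v)=0.
\]
In particular $F_f(u,v)$ has no residue. Subtract the combination of derivatives of $\wp$ which has the same principal part. The remainder is a power series with the same orthogonality property. It is therefore constant, since elliptic functions have poles of every order $\geq2$. It follows that $F_f(u,v)$ is elliptic and that
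\begin{equation}\label{two}
F_f(u,v)=\sum_{n\geq-1}\wp_n\,f(u[n]v),
\end{equation}
where $\wp_n\in\cR$ has weight $n+1$ and does not depend on $f,u,v$. Under (M), (\ref{exp}) gives
\[
F_f(u,v)=\sum_{i,j}\tau^jq^{\lambda_i}F_{ij}(u,v),\qquad F_{ij}(u,v)\in\C[[q_1,q_2]].
\]
Such an expression is unique, as one sees by applying $\tau\mapsto\tau+1$.

\begin{lemma}\label{coef}
Assume {\rm(M)}. If $u\in O_{k,l}(V)$, then the coefficient of $q_1^kq_2^l$ in each $F_{ij}(u,v)$ is zero.
\end{lemma}
\begin{proof}
Let $u=a\{g\}b$ be one of the vectors spanning $O_{k,l}(V)$. The function $G(t)=\sum_{n\in\Z}g(q^nt)$ is elliptic. Put $G_x(t)=G(t/x)$. Apply the Jacobi identity for $Y[a,w]$, $Y[b,z]$ and $v$ to the function $G(e^{w-z})$. The term in which $Y[a,w]$ stands on the left involves only operators $a\{h\}$ with $h$ elliptic, so it is killed by $f$. The other two terms give
\[
F_f(a\{G\}b,v)+F_f(b,a\{G_x\}v)=0.
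\]
The summands of $G-g$ are the $g(q^nt)$ with $n\neq0$. The summands of $G_x$ are $g(q^nq_1t)$ and $g(q^{-n}q_2^{-1}t)$ with $n\geq0$. By the orders of vanishing of $g$, the Taylor coefficients of $G-g$ and of $G_x$ at $t=1$ lie in the ideal $(q_1^{k+1},q_2^{l+1})$. Hence $F_{ij}(a\{g\}b,v)$ lies in this ideal.
\end{proof}

\section{$C_2$-finiteness of vertex operator algebras}
We first derive strong finite generation from modular invariance, and then derive modular invariance from tameness.

\begin{proposition}\label{sfg}
If $V$ satisfies {\rm(F)} and {\rm(M)}, then $V$ is strongly finitely generated.
\end{proposition}
\begin{proof}
Let $f_1,\ldots,f_d$ be a basis of $\cS$, and let ${\bf f}(v)$ be the column with entries $f_i(v)$. A flat section is determined by its value at one point. Hence there are $v_j\in V[k_j]$ such that $\det({\bf f}(v_1),\ldots,{\bf f}(v_d))\neq0$.

Let $u$ be primitive of weight $N$. It is primary, so $u\in V[N]$. For $v\in V[N]$ we have $u[2N-1]v=\pm(u,v)\1$, if the form is normalized by $(\1,\1)=1$. As $V[N]$ projects onto $V(N)$, we can choose $v$ with $(u,v)\neq0$. Then $F_Z(u,v)$ has a pole of order $2N$. Thus the column ${\bf F}$ with entries $F_{f_i}(u,v)$ is nonzero, and after renumbering the $v_j$ we have
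\[
G=\det({\bf F},{\bf f}(v_2),\ldots,{\bf f}(v_d))\neq0.
\]
By (\ref{two}), $G=\sum_n\wp_n\delta_n$, where $\delta_n=\det({\bf f}(u[n]v),{\bf f}(v_2),\ldots,{\bf f}(v_d))$. The function $\delta_n$ is modular of weight $2N-n-1+k_2+\cdots+k_d$. Its character is the determinant of the representation $\cS$.

Every character of $SL_2(\Z)$ is the multiplier of an even power of Dedekind's function $\eta$. So we can fix $e\in\N$, independently of $u$, such that all the $\eta^{2e}\delta_n$ have trivial character and $e/12+d\re\lambda_i>0$ for all $i$. By (\ref{exp}) the $\eta^{2e}\delta_n$ are then holomorphic modular forms. Hence $\eta^{2e}G$ is a nonzero homogeneous element of $\cR$ of weight at most $2N+e+\sum_jk_j$.

On the other hand, by Proposition \ref{vanish} and Lemma \ref{coef}, all the series $F_{ij}(u,v)$ have order greater than $N-N_0$. Expanding the determinant, we write $\eta^{2e}G$ as a sum of terms $\tau^jq^\mu G_{j\mu}$, where $\re\mu>0$ and $G_{j\mu}$ has order greater than $N-N_0$. Since $\eta^{2e}G$ is a power series in $q_1,q_2$, it is the sum of the terms with $j=0$ and $\mu\in\N$. So its order is greater than $N-N_0$. Lemma \ref{order} gives
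\[
3(N-N_0)<2N+e+\sum_jk_j,
\]
and $N$ is bounded.
\end{proof}

Until the end of the proof of Proposition \ref{mod} we assume that $\dim A(V)<\infty$. Choose $e_1=\1,e_2,\ldots,e_s\in V$ which span $A(V)$, and write
\begin{equation}\label{rel}
\omega*e_i-\frac c{24}e_i=\sum_j\sA_{ij}e_j+(\mbox{a finite sum of vectors }a\circ b).
\end{equation}
Let $S$ be a homogeneous basis of some $V_{\leq w}$ which contains $\omega$, the $e_i$ and all these $a,b$. We take $\1\in S$. For a flat section $f$ let $\Phi(v)$ be the column with entries $f(e_i*v)$. Its first entry is $f(v)$.

\begin{lemma}\label{ode}
There is a constant $C$ such that, for every flat section $f$, every $v\in V(n)$ and $\im\tau\geq1$,
\[
|\partial\Phi(v)-\sA\Phi(v)|\leq C^{n+1}|q|\,\nu,\qquad|\Phi(v)|\leq C^{n+1}\nu.
\]
Here $\nu$ is the maximum of $|f(a(i)b(j)v)|$ over $a,b\in S$ and $i,j\geq-1$.
\end{lemma}
\begin{proof}
The second inequality is clear. Let $g$ be a rational function whose only pole is $1$ and which vanishes at $0$ and $\infty$. Let $\|g\|$ be its supremum on $\{|x|\leq1/2\}\cup\{|x|\geq2\}$. By the Schwarz lemma, $g^+(x)=\sum_{m\neq0}g(q^mx)$ is bounded by $10|q|\|g\|$ on $|x-1|\leq1/2$. Since $g+g^+$ is elliptic, Cauchy's estimate gives
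\begin{equation}\label{small}
|f(a\{g\}v)|=|f(a\{g^+\}v)|\leq C_a^{n+1}|q|\,\|g\|\max_{i\geq0}|f(a(i)v)|
\end{equation}
for homogeneous $a$. The function $p-r$ in (\ref{flat}) is also $O(|q|)$ on that disc. Hence $(\partial+c/24)f(e_i*v)$ equals $f(\omega*(e_i*v))$ up to an error of the required size. In view of (\ref{rel}), it remains to estimate $f$ on $(a*b)*v-a*(b*v)$ and on $(a\circ b)*v$ for $a,b\in S$.

Let $\kappa$ be $r$ or $r_\circ$. Expand at $y=1$ and at $x=1$:
\[
\kappa(x/y)r(y)=\sum_{m\geq-1}g_m(x)(y-1)^m,\qquad\kappa(x/y)r(y)=\sum_{m\geq0}h_m(y)(x-1)^m.
\]
The Jacobi identity gives
\[
(a\{\kappa\}b)*v=\sum_ma\{g_m\}\,b\{(x-1)^m\}v-\sum_mb\{h_m\}\,a\{(x-1)^m\}v,
\]
where only $m\leq n+w$ contribute. The $g_m$ and $h_m$ are rational, their only pole is $1$, and $\|g_m\|,\|h_m\|=O(4^m)$. The $h_m$ vanish at $0$ and $\infty$. If $\kappa=r_\circ$, so do the $g_m$. If $\kappa=r$, write $r(y)=\sum r_m(y-1)^m$. Then the functions $g_m-r_mr$ vanish at $0$ and $\infty$, and the subtracted terms add up to $a*(b*v)$. In both cases (\ref{small}) applies to all remaining terms.
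\end{proof}

Fix a homogeneous vector $v$. Let $W_j$ be the set of vectors
\[
a_1(i_1)\cdots a_{2j}(i_{2j})v\qquad(a_k\in S,\ i_k\geq-1).
\]
It is a finite set, and its elements have weight at most $\wt v+2jw$. Put $\mu_j(\tau)=\max_{u\in W_j}|f(u,\tau)|$. Lemma \ref{ode} gives, for $u\in W_j$,
\begin{equation}\label{system}
|\partial\Phi(u)-\sA\Phi(u)|\leq C^{j+1}|q|\,\mu_{j+1},\qquad|\Phi(u)|\leq C^{j+1}\mu_{j+1}.
\end{equation}
From now on $C$ denotes constants which may depend on $v$ and $f$, but not on $j$, $n$ or $\tau$.

\begin{lemma}\label{trace}
Let $V$ be tame. If $u'$ is an $L[0]$-homogeneous component of a vector $u\in W_j$, then
\[
|\tr_{V(n)}o(u')|\leq(n+2)^{C(j+1)^2}\dim V(n).
\]
\end{lemma}
\begin{proof}
The component of $u$ in $V[k]$ is obtained by applying $\prod(L[0]-m)/(k-m)$, where $0\leq m\leq\wt u$ and $m\neq k$. So there is a $J\leq C(j+1)$ such that $u'$ is a combination of vectors $a_1(i_1)\cdots a_l(i_l)v$ with $a_t\in S\cup\{\omega\}$, $l\leq J$ and $-1\leq i_t\leq J$. The absolute values of the coefficients add up to at most $(J+2)^J$. We take $J\geq w$.

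Expand the zero mode of such a vector on $V(n)$ by applying (\ref{asso}) $l$ times. Each application raises the bound for the intermediate weights by at most $J$, so all of them are at most $n'=n+J^2$. Each application produces at most $2(n'+1)$ nonzero terms, with coefficients at most $2^J$. In the end we have products of at most $J+1$ modes of vectors in $S\cup\{\omega,v\}$. By (T2) for the norm on $V_{\leq n'}$, the operator $o(u')$ on $V(n)$ has norm at most
\[
(J+2)^J\bigl(2^{J+1}(n'+1)\bigr)^J(n'+2)^{C(J+1)}\leq(n+2)^{C(j+1)^2}.\qedhere
\]
\end{proof}

In particular, if $V$ is tame then $Z$ converges on $\HH$.

\begin{lemma}\label{cardy}
Let $V$ be tame.

\noindent{\rm(1)} There is a $K$ such that $\dim V(n)=O(e^{K\sqrt n})$.

\noindent{\rm(2)} Let $f\in\cS$. In the sector $\Sigma=\{\im\tau\geq1+|\re\tau|/2\}$ we have
\[
\mu_j(\tau)\leq\exp\bigl(C(j+1)^3+K_f\im\tau\bigr),
\]
where $K_f$ does not depend on $v$.
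\end{lemma}
\begin{proof}
Put $\chi_m(t)=\sum_n(n+2)^m\dim V(n)e^{-2\pi nt}$. By (T1), the terms of $\chi_m(1/y)$ with $n\geq y^{2/(1-\theta)}$ have a sum bounded by a power of $y$ as $y\to\infty$. Since $\chi_0\geq1$, the quotient $\chi_m(1/y)/\chi_0(1/y)$ is bounded by a power of $y$.

Take $v=\1$, and let $f$ be the transform of $Z$ under $\tau\mapsto-1/\tau$. By Lemma \ref{trace},
\[
\mu_1(iy)\leq Cy^C|f(\1,iy)|\leq Cy^C|\Phi(\1)|.
\]
Then (\ref{system}) gives $|\partial\Phi(\1)|\leq C|\Phi(\1)|$ at $\tau=iy$ for $y\geq1$. By Gronwall's inequality $\chi_0(1/y)\leq Ce^{Cy}$. Taking $y=\sqrt n$ proves (1).

For $0<t\leq1$ and $m\geq1$ we now have
\[
\chi_m(t)\leq\sup_n\bigl((n+2)^me^{-\pi nt}\bigr)\chi_0(t/2)\leq(Cm/t)^me^{K'/t}\leq(Cm^2)^me^{(K'+1)/t},
\]
where $K'$ depends only on $V$. For fixed $\gamma$ and $\tau\in\Sigma$, both $\im\gamma\tau$ and its inverse are $O(\im\tau)$, and $|\gamma_{21}\tau+\gamma_{22}|\geq1$. Lemma \ref{trace} with $m=C(j+1)^2$ proves (2) for $f=Z|\gamma$, and hence for all $f\in\cS$.
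\end{proof}

\begin{proposition}\label{mod}
If $V$ is tame and $A(V)$ is finite dimensional, then $V$ satisfies {\rm(M)}.
\end{proposition}
\begin{proof}
We let $\beta$ run over a coset of $\Z$ in $\mathbb R$ which contains the real part of no eigenvalue of $\sA$. Let $\cS_\beta$ consist of the $f\in\cS$ such that $f(v)=O(|q|^\beta)$ in vertical strips for every $v$. By Lemma \ref{cardy}, $\cS=\bigcup\cS_\beta$. Put $\cS_\infty=\bigcap\cS_\beta$. We show first that $\cS/\cS_\infty$ is finite dimensional, and then that $\cS_\infty=0$.

Let $E_\beta$ be the sum of the generalized eigenspaces of $\sA$ with real part in $(\beta,\beta+1)$. If $f\in\cS_\beta$, then $\Phi(v)=O(|q|^\beta)$, and $\partial\Phi(v)-\sA\Phi(v)=O(|q|^{\beta+1})$ by Lemma \ref{ode}. Variation of constants gives
\[
\Phi(v)=q^{\sA}\ell_f(v)+O(|q|^{\beta+1})
\]
for a unique $\ell_f(v)\in E_\beta$. If $v\in O(V)$, then $e_i*v\in O(V)$, so $\ell_f(v)=0$ by (\ref{small}). Therefore $f\mapsto\ell_f$ embeds $\cS_\beta/\cS_{\beta+1}$ in $\Hom(A(V),E_\beta)$. Only finitely many $E_\beta$ are nonzero. Hence $\cS/\cS_\infty$ is finite dimensional, and $\cS=\cS_\beta$ for some $\beta$.

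Now let $f\in\cS_\infty$, and fix a homogeneous $v$. Consider a vertical half line $\tau=\xi+iy$ with $y\geq y_0=1+|\xi|/2$. For a function $\phi$ on it put $\|\phi\|_\beta=\sup_ye^{2\pi\beta y}|\phi|$. All the $\|\mu_j\|_\beta$ are finite.

For $u\in W_j$ we recover $\Phi(u)$ from $\partial\Phi(u)-\sA\Phi(u)$ by variation of constants. On the generalized eigenspaces with real part $<\beta+1$ we integrate from $y=\infty$; there is no boundary term, because $f\in\cS_\infty$. On the others we integrate from $y_0$, and bound the initial value by the second inequality of (\ref{system}). Since $f(u)$ is an entry of $\Phi(u)$, we obtain
\begin{equation}\label{step}
\|\mu_j\|_{\beta+1}\leq C^{j+1}e^{2\pi\epsilon_\beta y_0}\|\mu_{j+1}\|_\beta.
\end{equation}
Here $\epsilon_\beta=1$ if $\sA$ has an eigenvalue with real part $>\beta+1$, and $\epsilon_\beta=0$ otherwise. The constant $C$ does not depend on $\beta$ or $\xi$.

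Fix $\beta_1$ with $2\pi\beta_1\leq-K_f$. By Lemma \ref{cardy}, $\|\mu_j\|_{\beta_1}\leq\exp(C(j+1)^3)$. We apply (\ref{step}) $j$ times to bound $\|\mu_0\|_{\beta_1+j}$. The number of steps with $\epsilon_\beta=1$ is bounded independently of $j$. As $y_0\leq y$, we find
\[
|f(v,\tau)|\leq\exp\bigl(C(j+1)^3+Cy-2\pi jy\bigr)\qquad(\tau\in\Sigma,\ j\geq0).
\]
Take $j=\lfloor\delta\sqrt y\rfloor$ with $\delta>0$ small. Then $|f(v,\tau)|\leq C\exp(-\delta'|\tau|^{3/2})$ in $\Sigma$ for some $\delta'>0$.

The opening of $\Sigma$ is $2\arctan2$, which is greater than $2\pi/3$. Mapping $\Sigma$ onto a half plane by a power, we get a holomorphic function bounded by $C\exp(-\delta''|\zeta|^\sigma)$ with $\sigma>1$ and $\delta''>0$. By the Phragm\'en--Lindel\"of principle it is zero. Thus $\cS_\infty=0$.
\end{proof}

\begin{theorem}\label{main}
Let $V$ be a simple self-dual VOA of CFT type. The following conditions are equivalent.
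\begin{itemize}
\item[\rm(1)] $V$ is $C_2$-finite.
\item[\rm(2)] $V$ satisfies {\rm(F)} and is a subquotient of a strongly finitely generated VOA of CFT type.
\item[\rm(3)] $V$ satisfies {\rm(F)} and is tame.
\item[\rm(4)] $V$ satisfies {\rm(F)}, the conformal block $\V^\dagger(\tau)$ is finite dimensional for one $\tau$, and there is a $K$ such that $\tr_{V(n)}o(v)=O(e^{K\sqrt n})$ for every $v\in V$.
\end{itemize}
\end{theorem}
\begin{proof}
A $C_2$-finite VOA satisfies (F) and is strongly finitely generated, so (1) implies (2). By Proposition \ref{sub}, (2) implies (3). Propositions \ref{mod} and \ref{sfg} and Theorem \ref{zc} show that (3) implies (1).

Assume (1). The conformal blocks are finite dimensional (\cite{Z}, \cite{AN2}, \cite{DGT}). Since $V$ is tame, the bound on traces follows from Lemmas \ref{trace} and \ref{cardy}\,(1). Thus (4) holds.

Finally assume (4). The bound on traces shows that $Z$ converges. It also gives $Z(v,\tau)=O(e^{K'/\im\tau})$ for $\im\tau\leq1$, with $K'$ independent of $v$. Evaluation at $\tau$ embeds $\cS$ in $\V^\dagger(\tau)$, so $\cS$ is spanned by finitely many $Z|\gamma$. Hence (M) holds, and (1) follows from Proposition \ref{sfg} and Theorem \ref{zc}.
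\end{proof}

\begin{note}
The Zhu algebra of a rational VOA is finite dimensional. So a simple self-dual rational VOA of CFT type is $C_2$-finite exactly when it is tame and its irreducible modules are $B_1$-finite. Rationality alone gives a weaker bound than (T1). Indeed, by (\ref{zero}) and (\ref{rel}), $V(n)$ is spanned for large $n$ by the images of the $V(m)$, $m<n$, under modes of vectors of $S$. Hence $\dim V(n)$ grows at most exponentially.
\end{note}

\section{Examples}

\begin{example}[Holomorphic vertex operator algebras]
Let $V$ be of CFT type and \textit{holomorphic}, i.e., rational with $V$ as its only irreducible module. Then $V$ is simple and self-dual, and (F) holds automatically. By Theorem \ref{main}, $V$ is $C_2$-finite if and only if it is tame. In this case the argument of Proposition \ref{sfg} gives an explicit bound.
\end{example}

\begin{proposition}
A tame holomorphic VOA of CFT type with central charge $c>0$ is strongly generated by its vectors of weight at most $c/2$.
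\end{proposition}
\begin{proof}
The algebra is $C_2$-finite. By \cite{Z}, $c\in8\Z$, and $\eta^cZ(a)$ is a holomorphic modular form of weight $k+c/2$ for $a\in V[k]$. Let $u$ be primitive of weight $N$, and choose $v$ as in the proof of Proposition \ref{sfg}. By (\ref{two}), $\eta^cF_Z(u,v)$ is a nonzero element of $\cR$ of weight $2N+c/2$. We have
\[
F_Z(u,v)=\tr_VY(x^{L_0}u,x)Y(v,1)q^{L_0-c/24}.
\]
Thus the coefficient of $q^{-c/24}q_1^kq_2^l$ involves only the mode of $u$ from $V(k)$ to $V(l)$. By skew symmetry and invariance of the form, the matrix entries of this mode are combinations of numbers $(u,a(n)b)$ with $\wt a+\wt b\leq k+l$. If $k+l<N$, then $n\leq-2$, so $a(n)b\in C_1(V)$ and these numbers vanish. Therefore $\eta^cF_Z(u,v)$ has order at least $N$. Lemma \ref{order} gives $3N\leq2N+c/2$.
\end{proof}

\begin{example}[Subalgebras and their simple quotients]
Let $U$ be a lattice, affine or Virasoro VOA with its standard grading, or a tensor product of these. Let $V$ be a simple self-dual VOA obtained as a quotient of any graded subalgebra of $U$, for instance a commutant or the common kernel of a family of homogeneous derivations. By Theorem \ref{main}, $V$ is $C_2$-finite if and only if it satisfies (F). No information on the generators of $V$ is needed.
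\end{example}

\begin{example}[Affine vertex operator algebras]
Let $V$ be the simple affine VOA of $\mathfrak{sl}_2$ at an admissible level which is not an integer. It is strongly finitely generated, hence tame, and its conformal blocks over tori are finite dimensional (\cite{AK}). It is not $C_2$-finite, and its Zhu algebra is infinite dimensional. So tameness and the finiteness of conformal blocks over tori do not imply $C_2$-finiteness without the condition (F).
\end{example}

\end{document}
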